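\documentclass[11pt]{article}
\usepackage[a4paper, total={6.5in, 9in}]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{problem}[theorem]{Problem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\F}{\mathbb{F}}
\newcommand{\fq}{\mathbb{F}_q}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\M}{\mathbb{M}}
\newcommand{\N}{\mathrm{N}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\title{On the existence of maximum $s$-designs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Santonastaso and Zullo constructed maximum $s$-designs with up to $q-1$ members in $V(k,q^m)$ when $s+1$ divides $k$. The necessary divisibility condition is only that $s+1$ divides $mk$. For designs with one member, its sufficiency is the conjecture that maximum $s$-scattered subspaces, or equivalently long $\F_{q^m}$-linear MRD codes, exist for all admissible parameters. We disprove this conjecture, with counterexamples in every sufficiently large prime dimension $k$. We also show, by an explicit construction, that the condition is sufficient for all $q$ and all $m>s$ once $k\geq (s+1)^4$. The previous thresholds grow with $m$ and come from probabilistic arguments.
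\end{abstract}

\begin{footnotesize}
\noindent\textbf{Keywords}: Subspace design; $s$-design; scattered subspace; MRD code; MSRD code; Lang--Weil bound

\noindent\textbf{MSC2020}: Primary 51E23; 94B05. Secondary 11G25; 14G15.
\end{footnotesize}

\section{Introduction}

Subspace designs go back to the work of Guruswami and Xing \cite{GX} on list decoding. They are families of subspaces whose total intersection with any subspace of a given dimension is small. Santonastaso and Zullo \cite{SZ} singled out the case in which this intersection is as small as possible.

\begin{definition}(see \cite{SZ})
Let $1\leq s<m$. An ordered set $(U_1,\ldots,U_t)$ of $\fq$-subspaces of $V=V(k,q^m)$ is an \textbf{$s$-design} if its $\F_{q^m}$-span has dimension at least $s$ and
\[ \sum_{i=1}^t \dim_{\fq}(U_i\cap W)\leq s \]
for every $s$-dimensional $\F_{q^m}$-subspace $W$ of $V$. It is \textbf{maximum} if every $U_i$ attains the bound $\dim_{\fq}(U_i)\leq mk/(s+1)$.
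\end{definition}

For $t=1$ these are the maximum $s$-scattered subspaces of \cite{CMPZ21}. They exist if and only if there are $\F_{q^m}$-linear MRD codes with parameters $[mk/(s+1),k,m-s]_{q^m/q}$; see \cite{ZZ,MNT,GN}. For general $t$ they correspond to MSRD codes \cite{SS}. We call $(m,k,s)$ \textbf{admissible} if $2\leq s+1\leq \min\{m,k\}$ and $s+1\mid mk$. The existence theorem of \cite{SZ} reads as follows.

\begin{theorem}(see \cite{SZ})\label{th:SZ}
If $s+1\mid k$, $m\geq s+1$ and $t\leq q-1$, then $V(k,q^m)$ contains a maximum $s$-design with $t$ members.
\end{theorem}

It leads to two problems.

\begin{problem}\label{prob:A}
Does a maximum $s$-design exist for every admissible $(m,k,s)$ and every $q$?
\end{problem}

\begin{problem}\label{prob:B}
How large must $k$ be for the hypothesis $s+1\mid k$ in Theorem \ref{th:SZ} to be replaced by $s+1\mid mk$?
\end{problem}

For $t=1$, Problem \ref{prob:A} is the main open problem listed in \cite{ZZ}. A positive answer is the long-length case of the linear MRD conjecture; see \cite[Conjecture 4.2(2)]{NZ} and the introduction of \cite{GN}. The answer is positive for $s=1$, by \cite{CMPZ17} for $t=1$ and by \cite{SS} for $t\leq q-1$. For $t=1$ it is also positive when $s=m-3$ \cite{CMPZ21} and when $(m,s)=(6,2)$ \cite{BGGMN}. The best general result is due to Giannoni and Neri \cite{GN}, who proved existence for $t=1$ and all admissible parameters with
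\begin{equation}\label{eq:GN}
k\geq \frac{s+1}{\gcd(m,s+1)}\bigl(s(m-s-2)+1\bigr).
\end{equation}
Giannoni \cite{Gi} extended their method to any fixed $t$, for $k$ large in terms of $m$, $s$ and $t$. Both proofs are probabilistic, and for a fixed $s\geq2$ they leave infinitely many dimensions $k$ undecided as $m$ varies.

Our first result removes the dependence on $m$. Its proof is an explicit construction.

\begin{theorem}\label{th:exist}
If $(m,k,s)$ is admissible and $k\geq (s+1)^4$, then $V(k,q^m)$ contains a maximum $s$-design with $t$ members, for every $q$ and every $t\leq q-1$.
\end{theorem}

Our second and main result answers Problem \ref{prob:A} in the negative.

\begin{theorem}\label{th:nonexist}
There is an even positive integer $c_0$ with the following property. Let $r$ be a positive multiple of $c_0$, let $k$ be a prime with $r<k<2r$, and let $q$ be sufficiently large in terms of $r$. Then $V(k,q^{2r})$ contains no maximum $(r-1)$-design, with any number $t\geq1$ of members.
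\end{theorem}

These parameters are admissible, and every prime $k>c_0$ lies between $r$ and $2r$ for some multiple $r$ of $c_0$. So the conjecture is false, and Theorem \ref{th:exist} fails without a lower bound on $k$ beyond admissibility. We do not compute $c_0$ or the bound on $q$.

\begin{corollary}
For $r,k,q$ as in Theorem \ref{th:nonexist} there is no $\F_{q^{2r}}$-linear $[2k,k,r+1]_{q^{2r}/q}$ MRD code. In particular, if $k\equiv1\pmod{c_0}$ is prime and $q$ is large, then $V(k,q^{2k-2})$ has no maximum $(k-2)$-scattered subspace.
\end{corollary}

The latter subspaces correspond to near MRD codes of the exceptional length $m+2$ \cite{MNT}. Their existence for $k\geq5$ was raised as an open problem in \cite{LTX}.

\subsection{Organization of the paper}

Section \ref{sec:prel} collects the tools we use. Section \ref{sec:constr} proves Theorem \ref{th:exist}. The next three sections prove Theorem \ref{th:nonexist}. In Section \ref{sec:det} we attach to a hypothetical design $m$ conjugate points of a projective line, and a determinant without rational zeros. In Section \ref{sec:prod} we prove a dichotomy for such sets of points. In Section \ref{sec:non} we find a rational zero in both cases. Section \ref{sec:concl} lists some open problems.

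\section{Preliminaries}\label{sec:prel}

We use the following notation.
\begin{itemize}
\item $r=s+1$ and, except in Section \ref{sec:prod}, $L=\F_{q^m}$;
\item $K$ is an algebraic closure of $\fq$, and $\N$ denotes a norm;
\item $\Z_n=\Z/n\Z$, and $\la S\ra_F$ is the span of $S$ over a field $F$;
\item $[v,v']$ is the determinant of two vectors of length two.
\end{itemize}

\subsection{A characterization of maximum $s$-designs}

We recall two facts from \cite{SZ}. An $s$-design is an $i$-design for every $i\leq s$. The componentwise direct sum of maximum $s$-designs with $t$ members is a maximum $s$-design. The following is a form of the usual criterion by relations of low rank; compare \cite[Section 2]{GN}.

\begin{proposition}\label{prop:tiling}
Let $(m,k,s)$ be admissible and let $U_1,\ldots,U_t$ be $\fq$-subspaces of $V=V(k,q^m)$ of dimension $mk/r$. They form a maximum $s$-design if and only if the multiplication map
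\[ \mu\colon \bigoplus_{i=1}^t U_i\otimes_{\fq}\Lambda_i\longrightarrow V \]
is bijective for all $\fq$-subspaces $\Lambda_1,\ldots,\Lambda_t$ of $L$ with $\sum_i\dim_{\fq}(\Lambda_i)=r$.
\end{proposition}
\begin{proof}
Both sides have dimension $mk$ over $\fq$. Call a list of vectors, each taken from a specified $U_i$, \emph{free} if the vectors taken from the same $U_i$ are $\fq$-independent. Since $r\leq m$, some $\mu$ has a non-zero kernel if and only if some free list of length $h\leq r$ is $L$-dependent. Such a list has $h\geq2$ and shows that $(U_1,\ldots,U_t)$ is not an $(h-1)$-design, so it is not an $s$-design. Conversely, an $s$-dimensional $W$ with $\sum_i\dim_{\fq}(U_i\cap W)\geq r$ contains a dependent free list of length $r$. Finally, if $\mu$ is onto then the $U_i$'s span $V$.
\end{proof}

\subsection{Rational points}

We use the Lang--Weil bound in the following form. It has been a standard tool for non-existence results on scattered polynomials since \cite{BZ}.

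\begin{theorem}(see \cite{LW})\label{th:LW}
Let $Z\subseteq\mathbb{A}^n$ be a geometrically irreducible variety over $\fq$ of degree at most $d$. Let $P$ be a polynomial over $K$ of degree at most $d$ which does not vanish on $Z$. If $q$ is large in terms of $n$ and $d$, then $Z$ has an $\fq$-point at which $P\neq0$.
\end{theorem}

We also need a Chevalley--Warning theorem for Grassmannians.

\begin{proposition}\label{prop:CW}
Let $0<r<m$ and $0<d<m$. Every section of $\mathcal{O}(d)$ on the Grassmannian of $r$-subspaces of $\fq^m$, defined over $\fq$, vanishes at an $\fq$-point.
\end{proposition}
\begin{proof}
The canonical bundle is $\mathcal{O}(-m)$, and Kodaira vanishing holds on Grassmannians in every characteristic \cite[Chapters 1 and 2]{BK}. With Serre duality, this shows that $\mathcal{O}(-d)$ has no cohomology and that $\mathcal{O}$ has no higher cohomology. Hence the zero scheme $Z$ of a non-zero section has $H^0(Z,\mathcal{O}_Z)=\fq$ and $H^i(Z,\mathcal{O}_Z)=0$ for $i>0$. By \cite{Fu}, $|Z(\fq)|$ equals in $\fq$ the alternating sum of the traces of Frobenius on these groups, which is $1$.
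\end{proof}

\subsection{Function fields}

Let $\M$ be a function field in one variable with perfect constant field $L$ and genus $\mathfrak{g}$. The degree of $\theta\in\M\setminus L$ is $[\M:L(\theta)]$, which is also the degree of its pole divisor. Every divisor $D$ satisfies $\dim\cL(D)\geq\deg D+1-\mathfrak{g}$, and $\dim\cL(D)\leq\deg D+1$ if $D\geq0$. If $\M$ is the compositum of subfields of index $n_1,n_2$ and genus $\mathfrak{g}_1,\mathfrak{g}_2$, then Castelnuovo's inequality gives
\begin{equation}\label{eq:cast}
\mathfrak{g}\leq n_1\mathfrak{g}_1+n_2\mathfrak{g}_2+(n_1-1)(n_2-1).
\end{equation}
We refer to \cite{St} for these facts. An ultraproduct of finite fields whose orders tend to infinity is perfect, and every function field in one variable with this constant field has a place of degree one \cite{Ax}.

\section{Constructions}\label{sec:constr}

In this section $(m,k,s)$ is admissible and
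\[ d=\gcd(m,r),\qquad m=dm_0,\qquad r=dr_0,\qquad \ell=r(d-1)+1. \]
Let $F_0=\F_{q^{m_0}}\subseteq L$, let $\tau$ generate $\mathrm{Gal}(L/F_0)$, and let $F$ be an extension of $F_0$ of degree $\ell$. A \textbf{chain} is a sequence $L\supseteq Z_0\supseteq\cdots\supseteq Z_{r-1}$ of $F_0$-subspaces with $\sum_u\dim_{F_0}(Z_u)=r$, together with a basis $\mathcal{B}_u$ of each $Z_u$.

We begin with a version with multiplicities of the kernel bound behind linearized Reed--Solomon codes \cite{MP}.

\begin{lemma}\label{lem:moore}
There are $\beta_{uv}\in L$, with $0\leq u,v<r$, such that for every chain the $r$ vectors $(\beta_{uv}\tau^v(z))_{0\leq v<r}$, with $0\leq u<r$ and $z\in\mathcal{B}_u$, form an $L$-basis of $L^r$.
\end{lemma}
\begin{proof}
Let $O=L[\varepsilon]/(\varepsilon^r)$, with $\tau$ acting on the coefficients. We have $\N(1+c\varepsilon^i)\equiv1+\mathrm{Tr}_{L/F_0}(c)\varepsilon^i$ modulo $\varepsilon^{i+1}$, so successive approximation gives $\beta\in O$ of norm $1+\varepsilon$. The map $\Theta(y)=\beta\tau(y)$ is $F_0[\varepsilon]$-linear and $\Theta^d=1+\varepsilon$. Let $\beta_{uv}$ be the coefficient of $\varepsilon^u$ in $\Theta^v(1)$.

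Suppose that $\sum_v a_v\beta_{uv}\tau^v(z)=0$ for all $u$ and all $z\in Z_u$, where the $a_v\in L$ are not all zero. The skew polynomial ring $S=L[X;\tau]$ acts on $O$ through $X\mapsto\Theta$. Put $P=\sum_va_vX^v$ and $\mathcal{Z}=\bigoplus_uZ_u\varepsilon^{r-1-u}$. Our assumption says that the coefficient of $\varepsilon^{r-1}$ in $Py$ is zero for every $y\in\mathcal{Z}$. As $\varepsilon\mathcal{Z}\subseteq\mathcal{Z}$, it follows that $P\mathcal{Z}=0$. So the kernel of $P$ on $O$, which is $\mathrm{Hom}_S(S/SP,O)$, has $F_0$-dimension at least $r$.

On the other hand, every non-zero $S$-submodule of $O$ is stable under $\varepsilon=\Theta^d-1$. Hence it contains the simple module $L\varepsilon^{r-1}$, whose endomorphism ring is $F_0$. Thus $\dim_{F_0}\mathrm{Hom}_S(T,O)\leq1$ for every simple module $T$. Since $S/SP$ has length at most $\deg P\leq r-1$, left exactness bounds the dimension of the kernel by $r-1$, a contradiction.
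\end{proof}

Next we specialize a variable to an element of large degree. Auxiliary fields are used in a related way in \cite{BGGMN,GN}.

\begin{lemma}\label{lem:omega}
There are $\omega_0,\ldots,\omega_{r-1}\in F\otimes_{F_0}L^{r_0}$ such that for every chain the vectors $\omega_uz$, with $0\leq u<r$ and $z\in\mathcal{B}_u$, form an $F$-basis of $F\otimes_{F_0}L^{r_0}$.
\end{lemma}
\begin{proof}
Write $L=F_0(\theta_0)$ and $F=F_0(\theta)$. By interpolation at the $d$ conjugates of $\theta_0$, choose $P_{ua}\in L[X]$ of degree less than $d$ with
\[ P_{ua}^{\tau^v}(\theta_0)=\beta_{u,ad+v}\qquad(0\leq a<r_0,\ 0\leq v<d), \]
where $\tau^v$ acts on the coefficients. Put $\omega_u(X)=(P_{ua})_a\in F_0[X]\otimes_{F_0}L^{r_0}$. Given a chain, let $D\in F_0[X]$ be the determinant of the vectors $\omega_u(X)z$ in an $F_0$-basis of $L^{r_0}$. The isomorphism
\[ L\otimes_{F_0}L^{r_0}\to L^r,\qquad c\otimes(y_a)_a\mapsto(c\tau^v(y_a))_{a,v}, \]
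sends the vectors $\omega_u(\theta_0)z$ to those of Lemma \ref{lem:moore}. Hence $D(\theta_0)\neq0$. Since $\deg D\leq r(d-1)<\ell$, we also have $D(\theta)\neq0$, and we take $\omega_u=\omega_u(\theta)$.
\end{proof}

For every $e\geq2$ there is an $e$-dimensional $F$-space $M$ with a bijection $\phi$ which is semilinear for $c\mapsto c^q$ and has no invariant $F$-subspace other than $\{0\}$ and $M$. Indeed, let $n=[F:\fq]$ and let $P\in\fq[T]$ be irreducible of degree $e$. Then $F[X;c\mapsto c^q]/(P(X^n))$ is the algebra of $n\times n$ matrices over $\F_{q^e}$ (see \cite{Sh}), and we take its simple module, with $\phi$ the action of $X$.

For $s=1$ the subspaces below have the same shape as those of \cite{CMPZ17}. The use of distinct norms comes from \cite{MP,SZ}.

\begin{theorem}\label{th:constr}
Let $e>r(r-1)$ and let $\alpha_1,\ldots,\alpha_t\in F_0^*$ have distinct norms over $\fq$. Then the subspaces
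\[ U_i=\Bigl\{\sum_{u=0}^{r-1}(\alpha_i\phi)^u(x)\otimes\omega_u\colon x\in M\Bigr\},\qquad 1\leq i\leq t, \]
form a maximum $s$-design in $V=M\otimes_F(F\otimes_{F_0}L^{r_0})=V(r_0\ell e,q^m)$.
\end{theorem}
\begin{proof}
Take $\Lambda_1,\ldots,\Lambda_t$ as in Proposition \ref{prop:tiling}, and list bases of them as $\lambda_1,\ldots,\lambda_r$, with $\lambda_h$ in the basis of $\Lambda_{i_h}$. Since $r\dim_{\fq}(M)=\dim_{\fq}(V)$, it is enough to prove that
\[ \Psi\colon M^r\to V,\qquad (x_h)_h\mapsto\sum_{h,u}(\alpha_{i_h}\phi)^u(x_h)\otimes\omega_u\lambda_h, \]
is always injective. This also gives $\dim_{\fq}(U_i)=\dim_{\fq}(M)$. For $y\in F_0^r$ put $\psi(y)=(\alpha_{i_h}y_h^q)_h$ and $\pi(y)=\sum_hy_h\lambda_h\in L$. Then
\begin{equation}\label{eq:psi}
\Psi(y_1x,\ldots,y_rx)=\sum_{u=0}^{r-1}\phi^u(x)\otimes\omega_u\pi(\psi^u(y)).
\end{equation}

\noindent\textbf{Step 1:} We construct a chain. A $\psi$-stable $F_0$-subspace is stable under the diagonal map $\psi^{m_0}$, whose entries are the norms of the $\alpha_{i_h}$. So it splits according to the value of $i_h$. Each summand is stable under coordinatewise $q$-th powers, and hence is spanned by vectors over $\fq$. As $\pi$ kills no non-zero vector of this kind, $\ker\pi$ contains no non-zero $\psi$-stable subspace.

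Therefore the spaces $N_u=\{y\colon\pi(\psi^v(y))=0\text{ for }0\leq v<u\}$ decrease strictly until they reach $\{0\}$, and $N_r=\{0\}$. The map $\pi\psi^u$ identifies $N_u/N_{u+1}$ semilinearly with a subspace $Z_u$ of $L$. Moreover $Z_{u+1}\subseteq Z_u$, because $\psi(N_{u+1})\subseteq N_u$. Choose a basis $y^{(1)},\ldots,y^{(r)}$ of $F_0^r$ adapted to the $N_u$'s, with $y^{(h)}\in N_{u_h}\setminus N_{u_h+1}$. The elements $z_h=\pi(\psi^{u_h}(y^{(h)}))$ give bases of the $Z_u$'s. By Lemma \ref{lem:omega}, the $\omega_{u_h}z_h$ form an $F$-basis of $F\otimes_{F_0}L^{r_0}$.

\noindent\textbf{Step 2:} We show that $\Psi$ is injective. Write an element of its kernel as $\sum_hy^{(h)}\phi^{-u_h}(x_h)$ with $x_h\in M$, and let
\[ W=\la\phi^v(x_h)\colon1\leq v\leq r-1,\ 1\leq h\leq r\ra_F. \]
By \eqref{eq:psi}, $\sum_hx_h\otimes\omega_{u_h}z_h$ lies in $W\otimes_F(F\otimes_{F_0}L^{r_0})$. So every $x_h$ lies in $W$, and $\phi^{-1}(W)\subseteq W$. Thus $W$ is invariant. Since $\dim_F(W)\leq r(r-1)<e$, we get $W=\{0\}$, and all the $x_h$ are zero.
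\end{proof}

\begin{proof}[Proof of Theorem \ref{th:exist}]
We prove existence whenever
\begin{equation}\label{eq:thr}
k\geq r_0\ell\,(r^2-r+d).
\end{equation}
This suffices, because $r_0\ell=r^2-r_0(r-1)\leq r^2$ and $d\leq r$. Admissibility gives $r_0\mid k$. Choose $e$ with $r^2-r<e\leq r^2-r+d$ and $e\equiv k/r_0\pmod d$. Since $\ell\equiv1\pmod d$, the integer $k-r_0\ell e$ is a non-negative multiple of $r$. If it is zero, we use Theorem \ref{th:constr}. Otherwise we take the direct sum of that design with the design of Theorem \ref{th:SZ} in $V(k-r_0\ell e,q^m)$.
\end{proof}

\begin{remark}
The threshold \eqref{eq:thr} is smaller than \eqref{eq:GN} whenever $m\geq2r^3$. For $t=1$ and small $m$, the threshold \eqref{eq:GN} remains the better one.
\end{remark}

\section{From a design to points on a line}\label{sec:det}

In this section and in Section \ref{sec:non}, $r\geq4$ is even, $m=2r$, and $k$ is a prime with $r<k<2r$. Note that $\gcd(k,m)=1$. Let $\Omega=\F_{q^{mk}}$, and let $\sigma$ be the automorphism of $\Omega$ which is $c\mapsto c^q$ on $L$ and the identity on $\F_{q^k}$.

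Let $\mathcal{X}$ be the space of tuples $x=(x_i)_{i\in\Z_m}$ with $x_i\in K^r$. The \textbf{rank} of $x$ is the dimension of the span of the $x_i$'s. Define $\Phi(x)_i=x_{i-1}^q$, with powers taken coordinatewise. After a linear change of coordinates, $\Phi$ is the usual Frobenius map of an affine space over $\fq$. Its fixed points, which we call \textbf{rational}, are given by
\begin{equation}\label{eq:rat}
x_i=(\lambda_1^{q^i},\ldots,\lambda_r^{q^i}),\qquad\lambda_1,\ldots,\lambda_r\in L.
\end{equation}
Such a point has rank $r$ if and only if $\Lambda=\la\lambda_1,\ldots,\lambda_r\ra_{\fq}$ has dimension $r$. For $J\subseteq\Z_m$ of size $2h+1$, consider the irreducible variety
\[ \Sigma_J=\{x\in\mathcal{X}\colon\dim\la x_i\colon i\in J\ra_K\leq h\}. \]
An ordering $\Gamma=(i_1j_1,\ldots,i_rj_r)$ of $\Z_m$ is called a \textbf{matching}. It defines the point $x^\Gamma$ in which $x_{i_u}=x_{j_u}$ is the $u$-th standard basis vector.

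A polynomial $f$ on $\mathcal{X}$ has \textbf{weight} $d$ if $f(xA)=\det(A)^df(x)$ for all $A\in\mathrm{GL}(r,K)$. If $f$ has weight $2$ and is linear in each $x_i$, then the following hold.
\begin{itemize}
\item[(F1)] $f$ vanishes on every $\Sigma_J$. Indeed, scaling an $h$-dimensional subspace by $c$ multiplies $f(x)$ by $c^{2h}$. If this subspace contains $2h+1$ of the $x_i$'s, the result is also a polynomial in $c$ divisible by $c^{2h+1}$.
\item[(F2)] $f$ is determined by the values $f(x^\Gamma)$. Indeed, fix the first $r$ vectors to be the standard basis. The action of diagonal matrices shows that $f$ becomes a combination of permutation monomials in the other $r$ vectors, and the coefficients are such values.
\end{itemize}

\begin{theorem}\label{th:points}
Suppose that $V(k,q^m)$ contains a maximum $(r-1)$-design and that $q$ is large in terms of $r$. Then there is $w\in\Omega^2$ such that the vectors $w_i=\sigma^i(w)$, $i\in\Z_m$, are pairwise independent over $\Omega$ and the $m\times m$ determinant
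\begin{equation}\label{eq:f}
f(x)=\det(x_i\otimes w_i)_{i\in\Z_m}
\end{equation}
vanishes at no rational point of rank $r$.
\end{theorem}

Step 3 below adapts an idea of Howard, Millson, Snowden and Vakil \cite{HMSV}: configurations of points on a line are characterized by binomial relations among coordinates indexed by matchings.

\begin{proof}
Let the columns of $G\in L^{k\times2k}$ be an $\fq$-basis of a member $U$ of the design. Let $G_i$ be obtained by raising the entries of $G$ to the power $q^i$. Let $\Delta(x)$ be the determinant of the square matrix with block rows $x_i\otimes G_i$, $i\in\Z_m$. At the point \eqref{eq:rat}, this matrix represents $U\otimes\Lambda\to V$ after extension of scalars. So $\Delta$ is defined over $\fq$ up to a constant, and by Proposition \ref{prop:tiling} it vanishes at no rational point of rank $r$.

The polynomial $\Delta$ has weight $2k$ and is homogeneous in each $x_i$. Since $\mathrm{GL}(r,K)\times(K^*)^m$ is connected, each factor of $\Delta$ also has a weight and is homogeneous in each $x_i$.

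\noindent\textbf{Step 1:} We show that $\Delta$ is a constant times $\N_{\Omega/L}(f)$, for a multilinear $f$ of weight $2$ with coefficients in $\Omega$.

By Proposition \ref{prop:CW}, each non-constant factor of $\Delta$ over $\fq$ has weight at least $m$. As $2k<2m$, $\Delta$ is irreducible over $\fq$. Over $K$ it is therefore a product of $e$ distinct irreducible factors of weight $d=2k/e$, whose zero sets are permuted cyclically by $\Phi$. The points of rank less than $r$ have codimension greater than one, so Theorem \ref{th:LW} gives $e\geq2$.

Let $f$ be one of these factors, and let $d_i$ be its degree in $x_i$. Then $d_{i+e}=d_i$. Since $\gcd(e,m)\leq2$, we get $d_{i+2}=d_i$, and so $d_{i+r}=d_i$ because $r$ is even. Now take the rational point with $\Lambda=\F_{q^r}$. There $f\neq0$, $x_{i+r}=x_i$, and $x_0,\ldots,x_{r-1}$ is a basis. Scaling $x_i$ and $x_{i+r}$ by $c$ amounts to applying a matrix of determinant $c$. Hence $d=d_i+d_{i+r}=2d_i$. So $e$ divides $k$, which forces $e=k$, $d=2$ and $d_i=1$. Finally, $\Phi^m$ raises coefficients to the power $q^m$ and permutes the $k$ factors cyclically. This proves the claim.

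\noindent\textbf{Step 2:} We show that $D_{ij}=\det\binom{G_i}{G_j}$ is non-zero for $i\neq j$.

Suppose that $D_{ij}=0$, and let $\delta=\gcd(j-i,m)\leq r$. For every $u$ we have $D_{i+u,j+u}=0$, so $\Delta$ vanishes on the subspace $x_{i+u}=x_{j+u}$. This subspace is defined over $L$, so $f$ vanishes on it by Step 1. Hence $f$ is alternating in the variables of each residue class modulo $\delta$.

Take a rational point of rank $r$ with $\lambda_1,\ldots,\lambda_\delta\in\F_{q^\delta}$. Within each class, subtract one vector from all the others. This does not change $f$, and it produces $m-\delta>2(r-\delta)$ vectors whose first $\delta$ coordinates are zero. By (F1), $f$ vanishes at our point, a contradiction.

\noindent\textbf{Step 3:} We show that $f$ has the form \eqref{eq:f}, up to a constant, for some pairwise independent $w_i\in\Omega^2$.

Put $f_\Gamma=\mathrm{sgn}(\Gamma)f(x^\Gamma)$. This does not depend on the order of the pairs, and it changes sign when a pair is reversed. For the form \eqref{eq:f} it equals $\prod_u[w_{i_u},w_{j_u}]$. Since $k$ is odd, Steps 1 and 2 give
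\begin{equation}\label{eq:norm}
\N_{\Omega/L}(f_\Gamma)=\gamma\prod_uD_{i_uj_u}\neq0,
\end{equation}
with $\gamma$ independent of $\Gamma$.

Let $Q=\{i,j,a,b\}$ be a set of four indices. Restrict to the tuples in which the vectors indexed by $Q$ lie in $K^2\oplus0$ and the others lie in $0\oplus K^{r-2}$. Then $\Delta$ becomes a non-zero product of two polynomials in separate groups of variables. By unique factorization, so does $f$. It follows that
\[ \rho(i,j;a,b)=f_{(ia,jb,*)}/f_{(ib,ja,*)} \]
does not depend on the matching $*$ of the remaining indices. The factor of $f$ indexed by $Q$ is multilinear of weight $2$ in four vectors of $K^2$. As in (F2) it is determined by two coefficients, and any two values of these are attained by a form $\det(x_u\otimes v_u)_{u\in Q}$. So the values of $\rho$ on $Q$ are the cross-ratios $[v_i,v_a][v_j,v_b]/([v_i,v_b][v_j,v_a])$ of four points, which are distinct by \eqref{eq:norm}. In particular these values differ from $0$ and $1$, and each determines the others.

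Fix distinct $a,b,c$. For two further indices $i,j$ put
\[ H(i,j)=\rho(i,j;a,b)\,\rho(i,j;b,c)\,\rho(i,j;c,a). \]
For any sixth index $o$,
\begin{equation}\label{eq:H}
H(i,j)=\frac{f_{(ia,jb,oc,*)}\,f_{(ib,jc,oa,*)}\,f_{(ic,ja,ob,*)}}{f_{(ib,ja,oc,*)}\,f_{(ic,jb,oa,*)}\,f_{(ia,jc,ob,*)}}.
\end{equation}
Hence $H(i,j)=H(j,o)$ and $H(j,i)=H(i,j)^{-1}$. With a seventh index $o'$ we obtain
\[ H(i,j)=H(j,o)=H(o,o')=H(o',j)=H(j,i), \]
so $H(i,j)=\pm1$. By \eqref{eq:norm} and \eqref{eq:H}, its norm is $1$. As $k$ is odd, $H(i,j)=1$, that is,
\begin{equation}\label{eq:cocycle}
\rho(i,j;a,b)\,\rho(i,j;b,c)=\rho(i,j;a,c).
\end{equation}

Set $w_0=(1,0)$, $w_1=(0,1)$, $w_2=(1,1)$, and $w_a=(\rho(1,0;a,2),1)$ for the other indices. By \eqref{eq:cocycle}, these vectors are pairwise independent and their cross-ratios agree with $\rho$ on the quadruples containing $0$ and $1$. Using \eqref{eq:cocycle} with $b=1$, they agree on the quadruples containing $0$. Using it with $b=0$, they agree on all quadruples. So $f_\Gamma/\prod_u[w_{i_u},w_{j_u}]$ is unchanged when two pairs exchange partners, and is therefore constant. The claim follows from (F2).

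\noindent\textbf{Step 4:} We make the $w_i$'s conjugate. Choose $u>0$ with $u\equiv1\pmod m$ and $u\equiv0\pmod k$. Since $\Phi^u$ preserves the hypersurface $f=0$, $f(\Phi^u(x))$ is a constant multiple of $f(x)^{q^u}$. Evaluating at matchings gives
\[ \rho(i+1,j+1;a+1,b+1)=\sigma(\rho(i,j;a,b)). \]
So there is $A\in\mathrm{PGL}(2,\Omega)$ such that $A\sigma$ maps $\la w_i\ra_\Omega$ to $\la w_{i+1}\ra_\Omega$ for all $i$. The projectivity $(A\sigma)^m$ fixes all these points, so it is the identity. Over a finite field the first Galois cohomology of $\mathrm{PGL}_2$ is trivial \cite[Chapter X]{Se}, so after a change of coordinates $A=1$. Rescaling the $w_i$'s completes the proof.
\end{proof}

\section{Product spaces}\label{sec:prod}

In this section $L\subseteq\Omega$ are arbitrary fields and $(w_i)$ is a finite family of pairwise independent vectors of $\Omega^2$. The spaces defined next will describe the differential of \eqref{eq:f} at certain zeros.

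\begin{definition}
Let $J$ be a set of $2h+1$ indices. Suppose that $x_i\in L^h$, $i\in J$, are such that the $x_i\otimes w_i$ span $\Omega^{2h}$. Let $\xi_i\in\Omega w_i$, not all zero, satisfy $\sum_{i\in J}x_i\otimes\xi_i=0$. Then $R=\la\xi_i\colon i\in J\ra_L$ is called a \textbf{$J$-space}. If $R$ is a $J$-space and $R'$ is a $J'$-space with $J\cap J'=\emptyset$, then
\[ [R,R']=\la[\xi,\eta]\colon\xi\in R,\ \eta\in R'\ra_L\subseteq\Omega \]
is called a \textbf{product space} on $J\cup J'$.
\end{definition}

The $x_i$'s determine $(\xi_i)$ up to a factor in $\Omega^*$. A $J$-space is also a $J_1$-space for every $J_1\supseteq J$ of odd size: assign a new basis vector to each new pair of indices. Hence a product space on $I$ is also one on every set of even size containing $I$.

The space $Lw_i$ is an $\{i\}$-space. For three indices with $x_a=x_b=x_c=1$ we get $R'=\la\eta_a,\eta_b\ra_L$, where $\eta_a+\eta_b+\eta_c=0$. Let $\theta_Q$ be a cross-ratio of the quadruple $Q=\{i,a,b,c\}$. Computing $[Lw_i,R']$ we find that
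\begin{equation}\label{eq:pencil}
\gamma\la1,\theta_Q\ra_L\text{ is a product space on }Q,\text{ for some }\gamma\in\Omega^*.
\end{equation}

\subsection{Gluing}

\begin{lemma}\label{lem:glue}
Let $G=[R,R']$ be a product space on $I=J\cup J'$, where $|J|=2h+1$ and $|J'|=2h'+1$, and let $x_i\in L^h$ define $R$.
\begin{enumerate}
\item There are vectors $v_i$, $i\in J'$, spanning $L^{h'+1}$, with the following property. For $z=(z_i)_{i\in J}$ with $z_i\in L^{h'+1}$, put $y_i(z)=x_i\oplus z_i$ for $i\in J$ and $y_i(z)=0\oplus v_i$ for $i\in J'$. Then
\[ \det(y_i(z)\otimes w_i)_{i\in I}=\gamma_0\,g(z), \]
where $\gamma_0\in\Omega^*$ and $g$ is a linear form whose set of values is $G$.
\item For every index $o\notin I$ there are $i\in I$ and $\gamma\in\Omega^*$ with the following property. Let $R^*$ be a $J^*$-space with $J^*\cap I=\emptyset$, let $cw_o\in R^*$ with $c\in\Omega$, and let $g\in G\setminus\{0\}$. Then some $(J^*\cup I)$-space contains both $R^*$ and $(c\gamma/g)w_i$.
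\end{enumerate}
\end{lemma}
\begin{proof}
Let $\xi_i$ be the generators of $R$, and let $x'_i,\eta_i$ define $R'$. Let the $v_i$'s be the rows of a matrix whose columns are a basis of the $L$-linear relations among the $x_i'$. Since $\sum x_i'\otimes\eta_i=0$, there is an $L$-linear surjection $\eta\colon L^{h'+1}\to R'$ with $\eta(v_i)=\eta_i$.

Every $\Omega$-linear functional on $L^{h'+1}\otimes\Omega^2$ has the form $v\otimes\xi\mapsto[\xi,\eta'(v)]$ for an $L$-linear map $\eta'$. It kills all the $v_i\otimes w_i$ if and only if $\eta'(v_i)\in\Omega w_i$ for all $i$. As $\sum x_i'\otimes\eta'(v_i)=0$, this means that $\eta'\in\Omega\eta$. So the $v_i\otimes w_i$ are a basis of the kernel of $\varphi\colon v\otimes\xi\mapsto[\xi,\eta(v)]$.

Choose $i_0\in J$ with $\xi_{i_0}\neq0$. In the determinant, replace $y_{i_0}(z)\otimes w_{i_0}$ by
\[ \sum_{i\in J}y_i(z)\otimes\xi_i=0\oplus\sum_{i\in J}z_i\otimes\xi_i. \]
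This multiplies the determinant by a non-zero constant and makes it block triangular. The block formed by the $x_i\otimes w_i$, $i\in J\setminus\{i_0\}$, is invertible. So (1) holds with
\[ g(z)=\varphi\Bigl(\sum_{i\in J}z_i\otimes\xi_i\Bigr)=\sum_{i\in J}[\xi_i,\eta(z_i)]. \]

For (2), fix $v$ with $[w_o,\eta(v)]\neq0$. This is possible because some $\eta_i$ is non-zero and $o\notin J'$. Choose $z$ with $g(z)=g$. By (1) there are $\zeta_i\in\Omega w_i$ with
\[ \sum_{i\in I}y_i(z)\otimes\zeta_i=(0\oplus v)\otimes cw_o. \]
The first component gives $\zeta_i=c'\xi_i$ for all $i\in J$ and some $c'\in\Omega$. Applying $\varphi$ to the second gives $c'g=c[w_o,\eta(v)]$.

Let $x_i^*,\xi_i^*$ define $R^*$, and write $cw_o=\sum a_i\xi_i^*$ with $a_i\in L$. Take the vectors $x_i^*\oplus0\oplus(-a_iv)$ for $i\in J^*$ and $0\oplus y_i(z)$ for $i\in I$. They satisfy the spanning condition because $g\neq0$, and they define the $(J^*\cup I)$-space generated by the $\xi_i^*$ and the $\zeta_i$. It contains $\zeta_{i_0}=(c[w_o,\eta(v)]/g)\,\xi_{i_0}$, as required.
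\end{proof}

\subsection{A dichotomy for conjugate points}

\begin{theorem}\label{th:dich}
There are absolute constants $\nu$ and $k_0$ with the following property. Let $\Omega/L$ be an extension of finite fields of prime degree $k\geq k_0$, with $|L|\geq k$. Let $\sigma$ be an automorphism of $\Omega$ which has order $2\nu$ both on $\Omega$ and on $L$. Let $w_i=\sigma^i(w_0)$, $i\in\Z_{2\nu}$, be pairwise independent vectors of $\Omega^2$. Then one of the following holds:
\begin{itemize}
\item[(a)] $\dim_L\la\sigma^i(\xi)\colon i\in\Z_{2\nu}\ra_L\leq\nu$ for some $\xi\in\Omega^*w_0$;
\item[(b)] there is a product space on $\Z_{2\nu}$ of dimension at least $9\nu$.
\end{itemize}
\end{theorem}
\begin{proof}
Fix $\nu$ larger than the absolute constants arising below. Suppose that there are counterexamples with $k\to\infty$, and pass to a non-principal ultraproduct of them, keeping the same notation. For fixed $\nu$, (a) and (b) are first-order statements about $(\Omega,L,\sigma,w_0)$. By \L o\'s's theorem both fail in the ultraproduct. Now $L$ is infinite and perfect. It is also algebraically closed in $\Omega$, because the degrees $k$ are primes tending to infinity.

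Call a quadruple $Q\subseteq\Z_{2\nu}$ \emph{moving} if $\theta_Q\notin L$; then $\theta_Q$ is transcendental over $L$. Let $\M$ be the field generated over $L$ by all the $\theta_Q$. We have $\sigma^u(L(\theta_Q))=L(\theta_{Q+u})$, so $\sigma(\M)=\M$. Put $\kappa=2^7$ and consider the following condition.
\begin{itemize}
\item[$(*)$] There are a moving quadruple $Q_0$ and a family $\cQ$ of at most $8$ pairwise disjoint moving quadruples such that, for all $u$ and $v$, the $\theta_Q$ with $Q\in\cQ+u$ generate an extension of $L(\theta_{Q_0+v})$ of degree at least $\kappa$, possibly infinite.
\end{itemize}

\noindent\textbf{Step 1:} We show that $(*)$ implies (b).

Let $n=\lceil\nu/10\rceil$. Choose two indices $o,o'$, translates $\cQ+u_a$ for $1\leq a\leq\kappa$, and translates $Q_0+v_b$ for $1\leq b\leq n$, all pairwise disjoint. This can be done greedily for large $\nu$, since an index lies in at most $32$ translates of $\bigcup\cQ$ and in at most $4$ translates of $Q_0$. Write $\theta_b=\theta_{Q_0+v_b}$.

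We apply Lemma \ref{lem:glue}(2) repeatedly to the spaces \eqref{eq:pencil}. Starting from $Lw_{o'}$, and using the vector $w_{o'}$ each time, we get a space $R'$ containing $\gamma_b'w_{i_b'}/(\theta_b-t_b)$ for every $b$. Next we start from $Lw_o$. For each $a$ we run through the quadruples of $\cQ+u_a$, using first $w_o$ and then the vector just obtained. This gives a space $R$, on a disjoint set of indices, containing $y_aw_{i_a}$ for every $a$, where
\[ y_a=\gamma_a\prod_{Q\in\cQ+u_a}(\theta_Q-t_Q)^{-1}. \]
Here $t_b,t_Q\in L$ are arbitrary, and the indices $i_a,i_b'$ and the constants $\gamma_a,\gamma_b'\in\Omega^*$ do not depend on them. With $c_{ab}=\gamma_b'[w_{i_a},w_{i_b'}]\neq0$, we obtain
\begin{equation}\label{eq:sum}
[R,R']\supseteq\sum_{b=1}^n(\theta_b-t_b)^{-1}A_b,\qquad A_b=\la c_{1b}y_1,\ldots,c_{\kappa b}y_\kappa\ra_L.
\end{equation}

Fix $a$ and $b$. Put $E=L(\theta_b)$, and let $W\subseteq\Omega$ be an $E$-subspace of dimension less than $\kappa$. We claim that $\prod_{Q\in\cQ+u_a}(\theta_Q-t_Q)^{-1}\notin W$ for all $(t_Q)$ outside the zero set of a non-zero polynomial. Indeed, take indeterminates $T=(T_Q)$. The equation $y\prod(\theta_Q-T_Q)=1$, with $y\in W\otimes_EE(T)$, is a finite linear system over $E(T)$. If it had a solution, expansion in Laurent series in the $T_Q^{-1}$ would show that $W$ contains all monomials in the $\theta_Q$. This contradicts $(*)$. So the system is inconsistent, and it stays inconsistent wherever a suitable minor is non-zero.

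By the claim, we can choose $y_1,\ldots,y_\kappa$ successively so that, for every $b$, the generators of $A_b$ are independent over $L(\theta_b)$. For fixed $b$, the sum of the spaces $(\theta_b-t)^{-1}A_b$, $t\in L$, is then direct. So only finitely many of them meet a given finite-dimensional $L$-space non-trivially. Hence we can choose $t_1,\ldots,t_n$ successively so that the sum in \eqref{eq:sum} is direct. Its dimension is $\kappa n\geq9\nu$, and (b) holds.

\noindent\textbf{Step 2:} We show that, if $(*)$ fails and $\M\neq L$, then $\M/L$ is a function field in one variable in which every non-constant cross-ratio has degree less than $\kappa$.

Suppose that $\theta_Q$ and $\theta_{Q'}$ are algebraically independent. Take a translate $Q''$ of $Q$ disjoint from $Q\cup Q'$. Then $\theta_{Q''}$ is algebraically independent of at least one of them. This gives two disjoint quadruples which satisfy $(*)$ with any moving $Q_0$. So $\M$ has transcendence degree one.

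For a family $\cQ$, write $\M_\cQ=L(\theta_Q\colon Q\in\cQ)$. Since $\sigma$ preserves indices of subfields of $\M$, the degree condition in $(*)$ holds as soon as
\begin{equation}\label{eq:index}
[\M:\M_\cQ]\leq\deg(\theta_{Q_0})/\kappa.
\end{equation}
Suppose that $\deg(\theta_{Q_0})\geq\kappa$ for some $Q_0$. Start with $\cQ=\{Q_0\}$, and keep adding a quadruple disjoint from the previous ones which enlarges $\M_\cQ$. Each addition at least halves the index. So \eqref{eq:index} holds if we reach $\M_\cQ=\M$ or $|\cQ|=8$.

Otherwise we stop with $|\cQ|\leq7$. Then $\M_\cQ$ contains $\theta_Q$ for all $Q$ disjoint from $\bigcup\cQ$, but $\theta_{Q^*}\notin\M_\cQ$ for some $Q^*$. Choose $u_1,\ldots,u_8$ so that the corresponding translates of $Q^*\cup\bigcup\cQ$ are pairwise disjoint. The field $\sigma^{u_a}(\M_\cQ)$ contains $\theta_{Q^*+u_{a'}}$ exactly when $a'\neq a$. Hence the eight cross-ratios $\theta_{Q^*+u_a}$ generate a strictly increasing tower of fields. So \eqref{eq:index} holds for the family $\{Q^*+u_a\}$, with $Q^*$ in place of $Q_0$. In both cases $(*)$ holds, which proves the claim.

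\noindent\textbf{Step 3:} We show that (a) holds if $(*)$ fails.

Let $B_i\in\mathrm{PGL}(2,\Omega)$ send $\infty,0,1$ to the points defined by $w_i,w_{i+1},w_{i+2}$, and put
\[ P_i=B_i\begin{pmatrix}0&1\\0&0\end{pmatrix}B_i^{-1}. \]
Then $P_i=\sigma^i(P_0)$ has image $\Omega w_i$. It is enough to find $g\in\Omega^*$ such that the matrices $\sigma^i(g)P_i$ span an $L$-space of dimension at most $\nu$. Indeed, a non-zero column of $gP_0$ then serves as $\xi$.

The projectivity $B_h^{-1}B_i$ sends each of $\infty,0,1$ to $\infty$, $0$, $1$ or a cross-ratio, so it is defined over $\M$. If $\M=L$, then $g=1$ gives dimension at most $4$. Assume that $\M\neq L$. The \emph{pole divisor} of a matrix over $\M$ is the least $D\geq0$ such that all its entries lie in $\cL(D)$. By Step 2 there is an absolute constant $C$ such that, for all $h$ and $i$, the $4\times4$ matrix of conjugation by $B_h^{-1}B_i$ has pole divisor of degree at most $C$. The same bound then holds for $B_h^{-1}P_iB_h$. Let $D_i$ be the pole divisor of conjugation by $B_0^{-1}B_i$.

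The genus of $\M$ is at most $\kappa^2$. To see this, start from one $L(\theta_Q)\neq L$ and adjoin cross-ratios one at a time. By \eqref{eq:cast}, a step of degree $n_1$ multiplies $\mathfrak{g}+\kappa-1$ by at most $n_1$, and the product of these degrees is less than $\kappa$.

Moreover, $\M$ is a constant field extension of the fixed field $\M^\sigma$. The constant field $L^\sigma$ of the latter is an ultraproduct of finite fields whose orders tend to infinity. So $\M^\sigma$ has a place of degree one, and $\M$ has a $\sigma$-invariant place $\mathfrak{p}$ of degree one.

Let $H=\lceil\sqrt{\nu}\,\rceil$ and $d=CH+\kappa^2$. Let $D'$ be the sum of the pole divisors of the matrices $B_{-u}^{-1}P_0B_{-u}$, $1\leq u\leq H$. Since $\deg(d\mathfrak{p}-D')\geq\kappa^2$, there is a non-zero $g\in\cL(d\mathfrak{p}-D')$. Applying $\sigma^i$, we see that $\sigma^i(g)B_{i-u}^{-1}P_iB_{i-u}$ has entries in $\cL(d\mathfrak{p})$. Hence the entries of $\sigma^i(g)B_0^{-1}P_iB_0$ lie in
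\[ \bigcap_{u=1}^H\cL(d\mathfrak{p}+D_{i-u})\subseteq\cL(d\mathfrak{p}+D),\qquad D=\Bigl\lfloor\frac1H\sum_{h\in\Z_{2\nu}}D_h\Bigr\rfloor. \]
The divisor $D$ does not depend on $i$. So the matrices $\sigma^i(g)P_i$ span a space of dimension at most $4(d+2\nu C/H+1)$, which is at most $\nu$ for large $\nu$.

Thus (a) or (b) holds in the ultraproduct, a contradiction.
\end{proof}

\section{Non-existence}\label{sec:non}

We return to the notation of Section \ref{sec:det}. We identify $\Omega\otimes_LK$ with the algebra $K^k$ through the embeddings $c\mapsto c^{q^{ml}}$, $l\in\Z_k$.

\begin{lemma}\label{lem:zeros}
For each fixed $n\geq2$ there is an integer-valued function $N(k)=o(k)$ such that, for every $n$-dimensional $L$-subspace $G$ of $\Omega$, each non-zero element of $G\otimes_LK$ has at most $N(k)$ zero coordinates.
\end{lemma}
\begin{proof}
The $k$ coordinates are non-zero linear forms on $G\otimes_LK$. They define a matroid of rank $n$ on $\Z_k$, which is invariant under translations. The zero set of a non-zero element is a flat of rank less than $n$. Let $a_h$ be the largest size of a flat of rank at most $h$.

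The flats of rank one form a translation-invariant partition with more than one part. As $k$ is prime, $a_1=1$. Let $S$ be a flat of rank $h$ with $2\leq h<n$. For $u\neq0$, the flat $S\cap(S+u)$ is strictly contained in $S$, so it has smaller rank. Therefore
\[ |S|(|S|-1)=\sum_{u\neq0}|S\cap(S+u)|\leq ka_{h-1}. \]
So $a_h\leq1+\sqrt{ka_{h-1}}$, and the assertion follows by induction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:nonexist}]
Let $\nu$ be as in Theorem \ref{th:dich}. We prove the assertion for all sufficiently large even multiples $r$ of $\nu$; any such multiple can then serve as $c_0$. Suppose that a design exists, and take $w_i$ and $f$ from Theorem \ref{th:points}. We shall find a rational point of rank $r$ at which $f$ vanishes.

Put $n_0=r/\nu$, and let $I$ be the subgroup of $\Z_m$ generated by $n_0$. It has order $2\nu$ and index $n_0$. Apply Theorem \ref{th:dich} to $\sigma^{n_0}$ and $(w_i)_{i\in I}$.

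\noindent\textbf{Step 1:} We rule out case (a). In that case the $m$ vectors $\sigma^i(\xi)$ span an $L$-space of dimension at most $n_0\nu=r$. Their space of relations in $L^m$ has dimension at least $r$, and it is stable under $(c_i)\mapsto(c_{i-1}^q)$. By Galois descent it is spanned by vectors $(\lambda^{q^i})_i$ with $\lambda\in L$. Taking $r$ independent ones, we get a rational point $x$ of rank $r$ with $\sum_ix_i\otimes\sigma^i(\xi)=0$. Then $f(x)=0$, a contradiction.

So (b) holds. Applying powers of $\sigma$, every coset of $I$ carries a product space of dimension at least $9\nu$. Call a pair $(J,J')$ of disjoint sets of odd size \emph{full} if $[R,R']=\Omega$ for some $J$-space $R$ and some $J'$-space $R'$. Let $S$ be the union of the cosets $I+2c$ with $0\leq2c\leq n_0-2$. Then $S\cap(S+1)=\emptyset$.

\noindent\textbf{Step 2:} We find a full pair with $J\cup J'\subsetneq S$.

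Let $N=N(k)$ be given by Lemma \ref{lem:zeros} for $n=9\nu$, and put $e=\lceil k/(8\nu)\rceil$. Since $k<2r$, we have $e\leq n_0/4+1$ and $N=o(n_0)$. So for large $r$ the set $S$ contains more than $e+N+2$ cosets. We use two of them to choose starting indices $o,o'$. In the product spaces on $e$ further cosets, choose subspaces $G_1,\ldots,G_e$ of dimension $9\nu$. In the product spaces on $N$ further cosets, choose two-dimensional subspaces. These are multiples of spaces $\la1,\theta_b\ra_L$, with $\theta_b\in\Omega\setminus L$ for $1\leq b\leq N$.

We apply Lemma \ref{lem:glue}(2) to the first $e$ cosets, always with the vector $w_o$, and to the other $N$ cosets, always with $w_{o'}$. This gives $R$ and $R'$ such that $[R,R']$ contains the elements
\begin{equation}\label{eq:elts}
\frac{c_{ab}}{g_a(\theta_b-t_b)},\qquad1\leq a\leq e,\quad1\leq b\leq N.
\end{equation}
Here $g_a\in G_a\setminus\{0\}$ and $t_b\in L$ are arbitrary, and the $c_{ab}\in\Omega^*$ do not depend on them.

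We claim that the elements \eqref{eq:elts} span $K^k$ for generic $g_a\in G_a\otimes K$ and $t_b\in K$. Partition $\Z_k$ into $e$ sets of size at most $8\nu$. Choose a non-zero $g_a^0\in G_a\otimes K$ vanishing on the $a$-th set, and let $S_a$ be its zero set. The $S_a$'s cover $\Z_k$, and $|S_a|\leq N$ by Lemma \ref{lem:zeros}.

Since $k$ is prime, the coordinates $\theta_b^{(l)}$ of $\theta_b$ are distinct. Thus $(\theta_b^{(l)}-t_b)\,c_{ab}/(\theta_b-t_b)$ specializes at $t_b=\theta_b^{(l)}$ to a non-zero multiple of the $l$-th unit vector $\mathbf{e}_l$. Use a different $b$ for each $l\in S_a$. It follows that, for generic $t_1,\ldots,t_N$ and for every $a$, the span of the $c_{ab}/(\theta_b-t_b)$ projects onto $K^{S_a}$.

Fix such $t_b$'s, and put $g_a=g_a^0+\varepsilon g_a^1$, where $g_a^1\in G_a\setminus\{0\}$ and $\varepsilon$ is an indeterminate. For $l\in S_a$, take $v$ in the above span which agrees with $\mathbf{e}_l$ on $S_a$. Then $\varepsilon v/g_a$ lies in the $K(\varepsilon)$-span of \eqref{eq:elts}, and it specializes at $\varepsilon=0$ to a non-zero multiple of $\mathbf{e}_l$. As the $S_a$'s cover $\Z_k$, the claim follows.

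Hence some $k\times k$ minor of the vectors \eqref{eq:elts} is a non-zero rational function of the parameters, of degree bounded in terms of $r$. For large $q$ it is non-zero for some $g_a\in G_a\setminus\{0\}$ and $t_b\in L$. For these values $[R,R']=\Omega$.

\noindent\textbf{Step 3:} We attach an irreducible variety to a full pair.

Let $f_l$, $l\in\Z_k$, be the conjugates of $f$ under $\mathrm{Gal}(\Omega/L)$, and let $Y\subseteq\mathcal{X}$ be their common zero set. The hypersurfaces $f_l=0$ are the components of $\Delta=0$, so $Y$ is $\Phi$-stable. By (F1), $Y$ contains every $\Sigma_J$.

Let $(J,J')$ be any full pair. Take the vectors $y_i(z)$ of Lemma \ref{lem:glue}(1), split the remaining indices into pairs, and assign a new basis vector to each pair. This defines $x(z)\in\mathcal{X}$, depending affinely on $z$. The point $x(0)$ has rank $r$ and lies in $\Sigma_J\cap\Sigma_{\Z_m\setminus J'}$. Moreover, $f(x(z))$ is a linear form in $z$ whose coefficients span $\Omega$ over $L$. By the independence of field automorphisms, its $k$ conjugates are independent over $K$.

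So the differentials of the $f_l$'s at $x(0)$ are independent. Hence $Y$ is smooth at $x(0)$, and this point lies on a single irreducible component $Z$ of $Y$. It follows that $Z$ is the only component containing $\Sigma_J$, and also the only component containing $\Sigma_{\Z_m\setminus J'}$.

\noindent\textbf{Step 4:} We conclude. Let $(J,J')$ be the pair of Step 2, and let $Z$ be its component. Applying $\sigma$, the pair $(J+1,J'+1)$ is full too. Let $J''$ consist of $J'\cup(J'+1)$ and one index of $S\setminus(J\cup J')$. Then $J''$ has odd size and is disjoint from $J\cup(J+1)$. So both $(J,J'')$ and $(J+1,J'')$ are full.

By Step 3, each of $\Sigma_J$, $\Sigma_{\Z_m\setminus J''}$ and $\Sigma_{J+1}$ lies in $Z$ and in no other component of $Y$. Since $\Phi(\Sigma_J)=\Sigma_{J+1}$, we get $\Phi(Z)=Z$. Thus $Z$ is a geometrically irreducible variety defined over $\fq$. It contains a point of rank $r$, and its degree is at most $m^k$ by B\'ezout's inequality. For large $q$, Theorem \ref{th:LW} gives a rational point of rank $r$ on $Z$. There $f$ vanishes, contradicting Theorem \ref{th:points}.
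\end{proof}

\section{Conclusions and open problems}\label{sec:concl}

For each $s$, let $k(s)$ be the least integer $k_1\geq s+1$ such that maximum $s$-designs with $q-1$ members exist for all $q$ and all admissible $(m,k,s)$ with $k\geq k_1$. Theorem \ref{th:exist} shows that $k(s)$ is finite, and at most $(s+1)^4$. Theorem \ref{th:nonexist} and the prime number theorem give $k(s)\geq(2-o(1))s$ as $s+1$ runs through the multiples of $c_0$. The following questions remain open.

\begin{itemize}
\item What is the order of growth of $k(s)$?
\item What is the smallest admissible triple for which existence fails? The cases $(m,k,s)=(8,5,3)$ and $(8,7,3)$ are natural candidates, since Theorem \ref{th:points} applies to them.
\item Does existence also fail for a fixed $q$, for instance $q=2$?
\item Does Theorem \ref{th:nonexist} extend to composite $k$ coprime to $r$? In that case the factors of $\Delta$ need not be multilinear.
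\end{itemize}

\end{document}
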